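\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{\bf Convergence Rates to Barenblatt Profiles\\ via the Linear Maximum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Fila, V\'azquez, Winkler and Yanagida showed how the tail of the initial datum determines the rate at which a solution of the fast diffusion equation approaches a Barenblatt profile near extinction. We give a short proof of their theorem. After a Hopf--Cole substitution, all the upper and lower bounds follow from one linear maximum principle, with explicit powers as barriers.
\end{abstract}

\section{Introduction}

This note concerns the extinction behaviour of solutions to
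\begin{equation}\label{fd}
\left\{\begin{array}{ll}
u_\tau=\nabla\cdot(u^{m-1}\nabla u),\qquad & y\in\R^n,\ \tau\in(0,T),\\[1mm]
u(y,0)=u_0(y)>0, & y\in\R^n,
\end{array}\right.
\end{equation}
in the range $n>2$, $m<m_*:=(n-4)/(n-2)$. General background can be found in \cite{V}. With
\[
\mu:=\frac{2}{1-m},\qquad \beta:=\frac1{n(1-m)-2},\qquad R(\tau):=(T-\tau)^{-\beta},
\]
the substitution
\[
t=\frac1\mu\log\frac{R(\tau)}{R(0)},\qquad x=\sqrt{\frac\beta\mu}\,\frac{y}{R(\tau)},\qquad v(x,t)=R(\tau)^nu(y,\tau)
\]
sends the time $T$ to infinity and turns \eqref{fd} into
\begin{equation}\label{FP}
\left\{\begin{array}{ll}
v_t=\nabla\cdot(v^{m-1}\nabla v)+\mu\nabla\cdot(xv),\qquad & x\in\R^n,\ t>0,\\[1mm]
v(x,0)=v_0(x), & x\in\R^n.
\end{array}\right.
\end{equation}
Among the steady states of \eqref{FP} are the generalized Barenblatt profiles
\[
V_D(x):=(|x|^2+D)^{-\mu/2},\qquad D>0.
\]

Suppose that $v_0$ lies between two such profiles and that $v_0-V_D$ is integrable. Convergence to $V_D$ in this situation was established in \cite{BBDGV,DS}, and the entropy method of \cite{BBDGV,BDGV} yields the exponential rate
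\[
\alpha_\star:=\frac{(n-\mu-2)^2}{4}.
\]
Fila, V\'azquez, Winkler and Yanagida \cite{FVWY} discovered that non-integrable perturbations produce every rate in $(0,\alpha_\star)$. Continua of rates also occur for the singular profile $D=0$ \cite{FVW}, for $m=m_*$ \cite{FKW} and for separable solutions \cite{FW}.

Our aim is to give a simpler proof of the main theorem of \cite{FVWY}, which we now state. As in that paper, initial data are understood to be continuous (see, however, Section~6). The condition $m<m_*$ means that $\mu+2<n$, and we write
\[
l_\star:=\frac{n+\mu+2}{2}.
\]

\begin{theo}\label{main}
Let $n>2$, $m<m_*$, $c,D>0$ and $l\in(\mu+2,l_\star)$. Put $\alpha:=(l-\mu-2)(n-l)>0$, and let $v$ be the solution of \eqref{FP}.
\begin{itemize}
\item[\rm(i)] Suppose that $0<v_0\le V_\delta$ in $\R^n$ for some $\delta\in(0,D)$, and that $|v_0(x)-V_D(x)|\le c|x|^{-l}$ for $|x|\ge1$. Then, for some $C_1>0$,
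\[
\sup_{x\in\R^n}|v(x,t)-V_D(x)|\le C_1e^{-\alpha t},\qquad t\ge0.
\]
\item[\rm(ii)] Suppose that $0<v_0\le V_D$ in $\R^n$, and that $v_0(x)\le V_D(x)-c|x|^{-l}$ for $|x|\ge1$. Then, for some $C_2>0$,
\[
\sup_{x\in\R^n}\big(V_D(x)-v(x,t)\big)\ge C_2e^{-\alpha t},\qquad t\ge0.
\]
\item[\rm(iii)] Suppose that $v_0\ge V_D$ in $\R^n$, and that $v_0(x)\ge V_D(x)+c|x|^{-l}$ for $|x|\ge1$. Then, for some $C_3>0$,
\[
\sup_{x\in\R^n}\big(v(x,t)-V_D(x)\big)\ge C_3e^{-\alpha t},\qquad t\ge0.
\]
\end{itemize}
\end{theo}

\noindent{\bf Remarks.} (1) The only earlier proof known to us is the original one. It begins with a Sturm-type analysis of the eigenvalue ODE for the linearization at $V_D$, and then builds a separate nonlinear barrier for each of the four one-sided estimates. The hardest of these, the upper bound for $v$ in (i), takes three successive comparisons: one for convergence at some small rate, one for persistence of the tail, and one to improve the rate.

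We do not linearize at $V_D$. Instead we regard the diffusivity $v^{m-1}$ of the solution itself as a given coefficient. For the resulting linear operator, the pressure difference $h=v^{m-1}-V_D^{m-1}$ is a subsolution, and so is $e^{-\lambda h}-1$ for a suitable $\lambda>0$. A single explicit supersolution therefore bounds $h$ from both sides, without any smallness condition. Neither the eigenvalue ODE nor the three-step argument is needed.

\smallskip
\noindent(2) Several ingredients are borrowed. The equation for $h$ is implicit in \cite[Lemma~2.5]{FVWY}, and is written out for radial solutions with $m=m_*$ in \cite{FKW}. The exponential substitution is that of Hopf and Cole \cite{H,C}. The functions $(r^2+d)^{-k/2}$ and $r^{-k}-r^{-j}$ appear in \cite[Lemmas~2.1, 2.2]{FVWY}, where they serve to estimate the solution of the ODE. In the variable $\log r$, the subsolutions of Sections~4 and~5 are of the kind familiar from the study of KPP fronts.

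\smallskip
\noindent(3) For (i) we prove the pointwise estimate
\begin{equation}\label{point}
|v(x,t)-V_D(x)|\le Ce^{-\alpha t}(|x|^2+\delta)^{-l/2},\qquad x\in\R^n,\ t\ge0,
\end{equation}
and the proof includes the endpoint $l=l_\star$, where $\alpha=\alpha_\star$.

\medskip
A few more lines give the second theorem of \cite{FVWY}, according to which perturbations of one sign cannot decay at a rate larger than $\alpha_\star$.

\begin{theo}\label{second}
Let $n>2$, $m<m_*$ and $D>0$. Suppose that either $0<v_0<V_D$ in $\R^n$ or $v_0>V_D$ in $\R^n$. Then to each $\eps>0$ there corresponds $C_\eps>0$ with
\[
\sup_{x\in\R^n}|v(x,t)-V_D(x)|\ge C_\eps e^{-(\alpha_\star+\eps)t},\qquad t\ge0.
\]
\end{theo}

Section~2 introduces the linear operator. Part (i) of Theorem~\ref{main} is proved in Section~3, parts (ii) and (iii) in Section~4, and Theorem~\ref{second} in Section~5. We close with two comments on the setting.

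\section{Preliminaries}

From the theory of the Cauchy problem we take only the following standard facts.
\begin{itemize}
\item {\it Comparison.} Ordered initial data give ordered solutions. In particular, an inequality $v_0\le V_d$ or $v_0\ge V_d$ with $d>0$ persists for all $t>0$.
\item {\it Regularity.} If $v_0$ is continuous and lies between two Barenblatt profiles, then $v$ is continuous in $\R^n\times[0,\infty)$ and smooth for $t>0$.
\end{itemize}
For $m>0$ see \cite{HP} and \cite[Section~2]{BBDGV}. For $m\le0$, where ``the solution'' means the maximal one, see \cite{V}, \cite[Appendix~B]{BBDGV} and also Section~6. A solution that becomes extinct is continued by zero.

Throughout this section we fix $0<d<D<E$ and a solution with continuous datum satisfying $V_E\le v_0\le V_d$. Define $w$ by
\[
v=(|x|^2+w)^{-\mu/2},\qquad\mbox{so that}\quad d\le w\le E,
\]
and consider the linear operator
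\[
\cL z:=z_t-(|x|^2+w)\Delta z+\mu\,x\cdot\nabla z.
\]
We shall apply it to the functions
\[
h:=w-D,\qquad g:=\frac{e^{-\lambda h}-1}{\lambda}\quad\mbox{with }\lambda:=\frac{\mu}{2d},\qquad \psi_s(x):=(|x|^2+d)^{-s/2}.
\]
The quantities $V_D-v$, $h$ and $-g$ have the same sign, and $-h\le g$. Since $d\le w\le E$, the mean value theorem gives
\begin{equation}\label{equiv}
|v-V_D|\asymp\psi_{\mu+2}\,|h|,\qquad |g|\asymp|h|,
\end{equation}
where $\asymp$ denotes two-sided bounds with positive constants depending only on $\mu$, $d$ and $E$.

\begin{lem}\label{sub}
We have $\cL h\le0$ and $\cL g\le0$ in $\R^n\times(0,\infty)$.
\end{lem}

\begin{proof}
Let $p:=v^{m-1}=|x|^2+w$. Then
\[
v_t=-\frac{\mu v}{2p}\,w_t,\qquad \nabla v=-\frac{\mu v}{2p}\,(2x+\nabla w),\qquad v^{m-1}\nabla v+\mu xv=-\frac\mu2\,v\nabla w.
\]
Hence \eqref{FP} becomes $w_t=p\Delta w-\frac\mu2(2x+\nabla w)\cdot\nabla w$, that is,
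\[
\cL h=-\frac\mu2|\nabla h|^2\le0.
\]
By the chain rule and the inequality $p\ge d$,
\[
\cL g=-e^{-\lambda h}\big(\cL h+\lambda p|\nabla h|^2\big)=e^{-\lambda h}\Big(\frac\mu2-\lambda p\Big)|\nabla h|^2\le0.\qedhere
\]
\end{proof}

Next we show that the powers $\psi_s$ are almost eigenfunctions of $\cL$, whatever the values of $w$ in $[d,E]$. Set
\[
\nu:=\frac{n-\mu-2}{2},\qquad a(s):=s(2\nu-s),\qquad k:=l-\mu-2.
\]
The function $a$ is strictly increasing on $[0,\nu]$, with $a(k)=\alpha$ and $a(\nu)=\alpha_\star$. The condition $\mu+2<l<l_\star$ reads $0<k<\nu$.

\begin{lem}\label{pow}
If $0<s\le\nu$, then
\[
0\le\cL\psi_s-a(s)\psi_s\le snE\,\psi_{s+2}.
\]
\end{lem}

\begin{proof}
We have $\nabla\psi_s=-s\psi_{s+2}\,x$ and $\Delta\psi_s=-sb\,\psi_{s+2}$, where $b:=n-(s+2)|x|^2/(|x|^2+d)$. Therefore
\[
\cL\psi_s=s\psi_{s+2}\big\{(|x|^2+w)b-\mu|x|^2\big\}
=a(s)\psi_s+s\psi_{s+2}\big\{(s+\mu+2)d+(w-d)b\big\}.
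\]
Since $s+\mu+2<n$, we have $0<b\le n$, and the last bracket lies between $0$ and $nw\le nE$.
\end{proof}

Finally, we recall the usual maximum principle together with its proof.

\begin{lem}\label{mp}
Let $z$ be bounded and continuous in $\R^n\times[0,\infty)$, with $z(\cdot,0)\le0$. If $z$ is smooth and $\cL z\le0$ on the set $\{z>0\}$, then $z\le0$ everywhere.
\end{lem}

\begin{proof}
The function $\chi:=e^{(2n+1)t}(|x|^2+E)$ satisfies $\cL\chi\ge\chi>0$. If $z(x_1,t_1)>0$, then for small $\eta>0$ the function $z-\eta\chi$ attains a positive maximum over $\R^n\times[0,t_1]$. At the maximum point we have $z>0$, $t>0$ and $\cL(z-\eta\chi)\ge0$. Thus $\cL z>0$ there, a contradiction.
\end{proof}

\section{Upper bound for the rate}

\begin{proof}[Proof of Theorem~\ref{main}~(i)]
Here we may allow $0<k\le\nu$. The difference $V_D-V_{2D}$ behaves like a positive multiple of $|x|^{-\mu-2}$ at infinity and $l>\mu+2$, so $v_0\ge V_{2D}$ outside a ball. On that ball $v_0$ has a positive lower bound. Hence $v_0\ge V_E$ in $\R^n$ for some large $E\ge2D$, and Section~2 applies with $d:=\delta$.

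By hypothesis, $|v_0-V_D|\le C\psi_l$ in $\R^n$. By \eqref{equiv}, there is $B>0$ such that $h\le B\psi_k$ and $g\le B\psi_k$ at $t=0$. Both $h$ and $g$ are subsolutions by Lemma~\ref{sub}, while $\cL(e^{-\alpha t}\psi_k)\ge0$ by Lemma~\ref{pow}. Applying Lemma~\ref{mp} to $h-Be^{-\alpha t}\psi_k$ and to $g-Be^{-\alpha t}\psi_k$, and recalling that $-h\le g$, we obtain
\[
|h|\le\max\{h,g\}\le Be^{-\alpha t}\psi_k\qquad\mbox{in }\R^n\times[0,\infty).
\]
In view of \eqref{equiv}, this proves \eqref{point} and hence (i).
\end{proof}

\section{Optimality of the rate}

In this section and the next we take $d:=D/2$ and $E:=2D$, and write $\phi_+:=\max\{\phi,0\}$. The following lemma treats data below and above $V_D$ together. It does not require $v_0$ to lie between two Barenblatt profiles.

\begin{lem}\label{low}
Let $\gamma>0$, and let $\phi$ be bounded and continuous in $\R^n$. Assume that on the set $\{\phi>0\}$ the function $\phi$ is smooth and satisfies $\cL\phi\le\gamma\phi$ for every coefficient $w$ with values in $[d,E]$. If, for one choice of sign and some $c_0>0$,
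\[
\pm(V_D-v_0)\ge c_0\,\psi_{\mu+2}\,\phi_+\qquad\mbox{in }\R^n,
\]
then, for the same sign and some $C>0$,
\[
\pm(V_D-v)\ge Ce^{-\gamma t}\,\psi_{\mu+2}\,\phi_+\qquad\mbox{in }\R^n\times[0,\infty).
\]
\end{lem}

\begin{proof}
For small $\eta>0$ the function $(|x|^2+D\pm\eta\phi_+)^{-\mu/2}$ lies between $V_E$ and $V_d$, and by \eqref{equiv} it also lies between $v_0$ and $V_D$. By comparison we may assume that $v_0$ equals this function. Then Section~2 applies, $\pm h\ge0$ for all $t$, and $|h|=\eta\phi_+$ at $t=0$.

Let $f:=-g$ for the upper sign and $f:=-h$ for the lower sign. In both cases $f\ge0$, $f\asymp|h|$, and $\cL f\ge0$ by Lemma~\ref{sub}. Choose $\kappa>0$ with $f(\cdot,0)\ge\kappa\phi$. The function $z:=\kappa e^{-\gamma t}\phi-f$ can be positive only where $\phi>0$, and there $\cL z\le0$. Lemma~\ref{mp} gives $f\ge\kappa e^{-\gamma t}\phi_+$, and the claim follows from \eqref{equiv}.
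\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}~(ii) and (iii)]
Let $j:=\min\{k+2,\nu\}$. Since $k<\nu$, we have $j>k$ and $a(j)>\alpha$. Put
\[
\phi:=\psi_k-M\psi_j,\qquad M>0.
\]
By Lemma~\ref{pow},
\[
\cL\phi-\alpha\phi\le knE\,\psi_{k+2}-M\big(a(j)-\alpha\big)\psi_j.
\]
As $\psi_{k+2}/\psi_j$ is bounded, we can fix $M$ so large that the right-hand side is nonpositive in $\R^n$ and that $\phi\le0$ for $|x|\le1$. Then $\psi_{\mu+2}\phi_+$ vanishes in the unit ball and is at most $|x|^{-l}$ outside it. Thus Lemma~\ref{low} applies with $\gamma=\alpha$ and $c_0=c$, with the upper sign in case (ii) and the lower sign in case (iii). Since $j>k$, there is a point $x_0$ with $\phi(x_0)>0$. Evaluating the conclusion of the lemma at $x_0$ completes the proof.
\end{proof}

\section{A universal lower bound}

\begin{proof}[Proof of Theorem~\ref{second}]
Let $r:=|x|$ and $\sigma:=\log(r/\rho)$, with $\rho>0$ to be chosen. Define
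\[
\phi:=r^{-\nu}F(\sigma),\qquad F(\sigma):=1+2\cos(\sqrt\eps\,\sigma),
\]
in the annulus $A:=\{\sqrt\eps\,|\sigma|<2\pi/3\}$, and $\phi:=0$ elsewhere. Then $\phi$ is continuous in $\R^n$ and positive in $A$. On radial functions, $-r^2\Delta+\mu r\partial_r=-\partial_\sigma^2-2\nu\partial_\sigma$. Hence, in $A$,
\[
\cL\phi=r^{-\nu}(\nu^2F-F'')-w\Delta\phi=(\alpha_\star+\eps)\phi-\eps r^{-\nu}-w\Delta\phi.
\]
Here $|w\Delta\phi|\le Kr^{-\nu-2}$, with $K$ independent of $\rho$ and of $w\in[d,E]$. For large $\rho$ it follows that $\cL\phi\le(\alpha_\star+\eps)\phi$ in $A$. Since $|v_0-V_D|$ has a positive minimum on $\overline A$, Lemma~\ref{low} applies with $\gamma=\alpha_\star+\eps$. It remains to evaluate its conclusion at a point of $A$.
\end{proof}

\section{Comments}

Continuity of $v_0$ plays no essential role in Theorem~\ref{main}. It was not used in (ii) and (iii). In (i) it is enough that $v_0$ be measurable and locally bounded away from zero. Such a datum lies between the continuous functions $\max\{V_E,V_D-C\psi_l\}$ and $\min\{V_\delta,V_D+C\psi_l\}$ for large $E$ and $C$, and (i) applies to both of them.

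We have only compared a bounded solution $v_1$ with a solution $v_2$ lying above some $V_E$. For positive classical solutions of this kind, the standard proof of comparison works for all $m<1$, including $m\le0$. Let $z:=(v_1-v_2)_+$ and $Z:=\big(\int_{v_2}^{v_1}s^{m-1}ds\big)_+$, so that $Z\le(|x|^2+E)z$. Kato's inequality gives $z_t\le\Delta Z+\mu\nabla\cdot(xz)$ in the sense of distributions. The integrable weight $\zeta:=(|x|^2+E)^{-n}$ satisfies $(|x|^2+E)|\Delta\zeta|+\mu|x||\nabla\zeta|\le C\zeta$, whence $\frac{d}{dt}\int z\zeta\le C\int z\zeta$. Thus $z$ vanishes identically if it vanishes at $t=0$.

\end{document}
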